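# Flux-induced edge trapping without re-entrant delocalization for two bosons on a Bose-Hubbard ladder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two repulsive bosons released from the edge rung of a semi-infinite flux ladder, with leg hopping $J$, rung hopping $K$ and onsite interaction $U$. Numerical work on this system found edge localization within a window of interactions and delocalization on both sides of it. We prove that at flux $\pi$ there is no such window. An edge bound state exists for every $U>0$ whenever $K\ge J$. For $K\ge5J$, which includes the value used in the numerics, the released pair keeps a nonzero time-averaged edge density for every $U>0$. For arbitrary $K>0$ and $U>2K+4J$, an isolated edge state exists if and only if the flux is nonzero. At strong rung hopping we obtain the long-time edge density in closed form for every flux. It shows that the apparent re-entrance is a crossover. At flux $\pi$ the trapped weight is largest at $U=48^{1/4}J$.

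## I. INTRODUCTION

Repulsion can bind two bosons on a lattice [1], and the motion of such pairs in a flux ladder can be followed experimentally [2]. On a ladder without flux, two hardcore bosons placed on the edge rung remain partly there [3]. Li, Ge and Fan traced this to a flat band that exists only at infinite repulsion [4].

Giri, Paul and Mishra found that flux restores the edge localization at finite $U$ [5], following their study of the bulk dynamics [6]. They diagonalized a ladder of 25 rungs, mostly at $K=5J$. At flux $\phi=\pi$ they reported localization near $U=3J$ and complete delocalization at $U=30J$, with isolated edge states present only in a range of $U$. This leaves open whether the range ends at true transitions, and what fixes its position.

Two-particle edge states are known in dimerized chains [7], in Creutz ladders [8,9] and at boundary impurities [10]. They have also been considered in flux ladders [11]. The usual explanation, which Sec. III C also uses, is that a strongly bound cluster has one virtual hop fewer at the edge [7,12,13]. Rigorous results exist for continuum pairs at a Neumann wall [14,15] and for boundary superconductivity [16]. From these works we take the use of a slowly decaying trial state, and from Ref. [16] its use in the Birman–Schwinger operator. They do not cover the present lattice problem, where the edge states lie in gaps between bands.

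In this paper we treat the ladder of Ref. [5] analytically, at infinite length and infinite time. The main results are not perturbative in any parameter. Their key ingredient is an inequality for the effect of cutting the ladder in two.

Section II sets up the model. Section III has three parts: edge states at arbitrary flux, trapping at flux $\pi$, and the amount of trapping at strong rung hopping. Section IV concludes.

## II. MODEL

The Hamiltonian is that of Ref. [5], on the rungs $l=1,2,\dots$ and legs $\sigma=A,B$:

$$
H=\frac U2\sum_{l,\sigma}\hat n_{l,\sigma}(\hat n_{l,\sigma}-1)-J\sum_{l,\sigma}(\hat b^\dagger_{l,\sigma}\hat b_{l+1,\sigma}+{\rm h.c.})-K\sum_l(e^{-il\phi}\hat b^\dagger_{l,A}\hat b_{l,B}+{\rm h.c.}).\tag{1}
$$

We take $J,K,U>0$, and set $J=1$ in the proofs of Theorems 1, 2 and 4. Moving the phases to the legs gives the one-particle operator

$$
(hu)(l)=-J[\Omega^\dagger u(l+1)+\Omega u(l-1)]-K\sigma_xu(l),\qquad \Omega=e^{i\phi\sigma_z/2},\quad u(0)=0 .
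$$

A two-boson wave function $\Psi(l,l')=\Psi(l',l)^T$ is a $2\times2$ matrix in the leg indices. We use the leg basis

$$
p,m=(AA\pm BB)/\sqrt2,\qquad r,q=(AB\pm BA)/\sqrt2 .
$$

Let $H_0=h\otimes1+1\otimes h$, and let $D$ embed the doubly occupied (doublon) states into the two-boson space. Then $H=H_0+UDD^\dagger$. We write $W\le2K+4J$ for the norm of $H_0$ on the doubly infinite ladder.

An *edge state* is an eigenvector of $H$ whose eigenvalue is isolated and of finite multiplicity. Such a state decays exponentially in both coordinates [17]. For $E$ outside the spectrum of $H_0$, define

$$
R=(E-H_0)^{-1},\qquad G(E)=D^\dagger RD .
$$

We use the Birman–Schwinger principle in the following standard form. The equation $H\Psi=E\Psi$ holds exactly when $\Psi=RD\psi$ with $G\psi=\psi/U$, and $E-H$ is Fredholm exactly when $1-UG$ is. Edge states at such energies therefore correspond to discrete eigenvalues $1/U$ of $G(E)$.

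The initial state is the rung pair $|r_1\rangle=\hat b^\dagger_{1,A}\hat b^\dagger_{1,B}|{\rm vac}\rangle$. The observable is the edge density $P(t)=\langle\hat n_{1,A}(t)+\hat n_{1,B}(t)\rangle$. Since $P(t)\ge2|\langle r_1|e^{-iHt}|r_1\rangle|^2$, Wiener's theorem gives

$$
\underline P:=\liminf_{t_0\to\infty}\frac1{t_0}\int_0^{t_0}P(t)\,dt\ \ge\ 2|\langle\Psi|r_1\rangle|^4\tag{2}
$$

for any normalized edge state $\Psi$.

At $\phi=\pi$, applying $(-1)^l\sigma_x$ to both particles is a symmetry. The rung pair and the $p$ doublons are *even* under it, and the $m$ doublons are odd. At this flux we always restrict $G$ to the $p$ doublons.

## III. RESULTS

### A. Edge states at arbitrary flux

**Theorem 1.** *Let $K>0$ be arbitrary.*

*(a) If $\phi=0$, there is no edge state for any $U$.*

*(b) If $\phi\ne0$ mod $2\pi$ and $U>W$, there is an edge state with energy $E>W$. Its doublon amplitude on the first rung is nonzero. At $\phi=\pi$ there is an even state with these properties for all*

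$$
U>U_+:=\frac{8J^2}{\sqrt{K^2+4J^2}} .
$$

*The cutting inequality.* Fix $E>W$. Write $H_0=H_{\rm cut}+V$, where $V$ is the hopping between two chosen neighboring rungs, and put $\mathcal A=E-H_{\rm cut}>0$. If $X$ is a state in which both particles share a rung, then

$$
\langle X,RX\rangle\ \ge\ \langle X,\mathcal A^{-1}X\rangle+\|\mathcal A^{-1/2}V\mathcal A^{-1}X\|^2 .\tag{3}
$$

To see this, consider the parity of the particle number to the left of the cut. It commutes with $\mathcal A$, anticommutes with $V$, and leaves $X$ invariant. Hence both $\mathcal A-V$ and $\mathcal A+V$ are strictly positive, so $\mathcal Y=\mathcal A^{-1/2}V\mathcal A^{-1/2}$ has norm below 1. In the expansion of $R=\mathcal A^{-1/2}(1-\mathcal Y)^{-1}\mathcal A^{-1/2}$ the odd powers have zero expectation. This leaves $\langle X,RX\rangle=\sum_{n\ge0}\|\mathcal Y^n\mathcal A^{-1/2}X\|^2$, whose first two terms give (3).

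*An eigenvalue of $G$.* Let $G_{\mathbb Z}$ be the analogue of $G$ on the doubly infinite ladder, and let $\gamma$ be the bottom of its spectrum. Cut that ladder between rungs 0 and 1. Reflection combined with leg exchange maps one half to the other, so $G_{\rm cut}=D^\dagger\mathcal A^{-1}D$ is equivalent to $G\oplus G$.

The Neumann series in $1/E$ shows that all resolvent kernels decay exponentially. The columns of $V\mathcal A^{-1}D$ are therefore exponentially small far from the cut. Thus $G_{\mathbb Z}-G_{\rm cut}=D^\dagger RV\mathcal A^{-1}D$ is compact, and the essential spectrum of $G$ lies in $[\gamma,\infty)$.

Let $\psi_0(l)=e^{iQl}\chi$ be a Bloch eigenvector of $G_{\mathbb Z}$ with eigenvalue $\gamma$, and put $\psi_\kappa(l)=e^{-\kappa|l|}\psi_0(l)$. The symbol of $G_{\mathbb Z}-\gamma$ is smooth and nonnegative, so its expectation in $\chi$ vanishes quadratically at $Q$. It follows that $\langle\psi_\kappa,(G_{\mathbb Z}-\gamma)\psi_\kappa\rangle=O(\kappa)$. Equation (3) then gives

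$$
\limsup_{\kappa\to0}\,\langle\psi_\kappa,(G_{\rm cut}-\gamma)\psi_\kappa\rangle\le-\|\mathcal A^{-1/2}V\Phi\|^2,\qquad\Phi=\mathcal A^{-1}D\psi_0 .\tag{4}
$$

Here $\Phi$ is bounded and $V\Phi$ is square summable.

Suppose that $V\Phi=0$. Then $\Phi$ is the unique bounded solution of $(E-H_0)\Phi=D\psi_0$ on the uncut ladder, so it is a Bloch wave. It vanishes when the particles are on opposite sides of the cut. By translation it vanishes whenever $l\ne l'$. Hence $\Phi(l,l)=e^{iQl}M$ with a symmetric matrix $M\neq0$. The equation at $(l+1,l)$ and the $AB$ entry of the equation at $(l,l)$ read

$$
\Omega M\Omega=-e^{iQ}M,\qquad EM_{AB}+K(M_{AA}+M_{BB})=0 .\tag{5}
$$

The map $M\mapsto\Omega M\Omega$ multiplies $M_{AA},M_{BB},M_{AB}$ by $e^{i\phi},e^{-i\phi},1$.

- For $\phi\notin\pi\mathbb Z$ these factors are distinct. Only one of the three entries can be nonzero, which contradicts the second equation.
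- For $\phi=\pi$ in the even sector, $M_{AA}=M_{BB}$. The second equation forces both $M_{AA}$ and $M_{AB}$ to be nonzero, which contradicts the first.

The right side of (4) is therefore negative, and $\lambda(E):=\inf{\rm spec}\,G(E)<\gamma$ is a discrete eigenvalue. At $\phi=0$, and in the odd sector at $\phi=\pi$, Eq. (5) does have solutions, among them the $\eta$ pairs of Ref. [18]. This is where flux enters the argument.

*The range of $U$.* Put $x=E^2-4K^2$. On an isolated rung the free resolvent is

$$
\frac1x\begin{pmatrix}E&-2K\\-2K&E\end{pmatrix}\ \text{on }(p,r),\qquad\frac1E\ \text{on }m.\tag{6}
$$

The compression of the inverse of a positive operator is at least the inverse of its compression. Compressing to the states with both particles on one rung gives $\lambda(E)\ge1/E$. In the even sector at $\phi=\pi$ it gives $\lambda(E)\ge E/x$.

The function $\lambda$ is continuous and tends to zero as $E\to\infty$. So $\lambda(E)=1/U$ has a solution $E>W$ whenever $U>W$. At $\phi=\pi$ we have $W^2=4K^2+16$, and a solution exists whenever $U>16/W=U_+$.

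*The first rung.* Let $G\psi=\lambda\psi$ with $\|\psi\|=1$, and suppose $\psi(1)=0$. Cut between rungs 1 and 2. The part $l\ge2$ is a translate of the original ladder, so (3) gives

$$
\lambda\ge\lambda+\|\mathcal A^{-1/2}V\mathcal A^{-1}D\psi\|^2 .
$$

Hence $V\mathcal A^{-1}D\psi=0$, and $\Psi=RD\psi=\mathcal A^{-1}D\psi$ satisfies $\Psi(1,\cdot)=0$. The Schrödinger equation determines $\Psi(l+1,\cdot)$ from $\Psi(l,\cdot)$ and $\Psi(l-1,\cdot)$, so $\Psi=0$. This contradiction proves (b).

*Zero flux.* Let $T$ be the adjacency matrix of the half-line. The spectrum of $H_0$ is $[-4,4]+\{0,\pm2K\}$. It belongs to the essential spectrum of $H$, as two distant wave packets show. Outside it, $G$ is the direct sum of $\Gamma(E)$ and $\frac12[\Gamma(E-2K)+\Gamma(E+2K)]$, where

$$
\Gamma(z)=\sum_{n\ge0}z^{-2n-1}C_n,\qquad C_n=D^\dagger(T_1+T_2)^{2n}D .
$$

Each $C_n$ is a positive operator. Its entries are nonnegative and bounded by those of the bulk matrix, whose symbol is $c_n\cos^{2n}(Q/2)$ with $c_n=4^n\binom{2n}n$. Thus $0\le C_n\le c_n$, and $C_0=1$.

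Each block of $G$ has the form $\sum_na_nC_n$ with all $a_n$ of one sign. Its spectrum therefore lies between $a_0$ and $\sum_na_nc_n$. This interval is exactly the range of the bulk symbol, so wave packets far from the edge place all of it in the essential spectrum. Hence $G$ has no discrete eigenvalue, which proves (a). ∎

### B. Edge localization at flux $\pi$

Define

$$
\omega_0=\sqrt{K^2+4J^2}-K,\qquad\xi_0=4K^2-\omega_0^2,\qquad U_-=\frac{\xi_0+\sqrt{\xi_0(\xi_0+16J^2)}}{2\omega_0}.
$$

**Theorem 2.** *Let $\phi=\pi$ and $K\ge J$.*

*(a) For $0<U<U_-$ there is an even edge state with energy in $(-2K,-\omega_0)$. Moreover $U_+<U_-$, so an even edge state exists for every $U>0$.*

*(b) For every $U>U_+$, the rung pair is trapped: $\underline P>0$.*

*(c) If $K\ge5J$, then $\underline P>0$ for every $U>0$.*

For $K=5J$ we have $U_+\approx1.49J$ and $U_-\approx269J$. Between these values there are at least two edge states per edge, in agreement with the four isolated states seen at $U=3J$ in Ref. [5]. They are still present at $U=30J$.

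*The free resolvent.* Multiplying $u(l)$ by a phase $i^{-l}$ turns $h$ into $-T\sigma_z-K\sigma_x$. Put

$$
\alpha=-T_1,\quad\beta=-T_2,\quad s=\alpha+\beta,\quad d=\alpha-\beta .
$$

These operators commute, and $\alpha,\beta$ have spectrum $[-2,2]$. The operator $H_0$ couples $m$ to $p$ by $s$, $p$ to $r$ by $-2K$, and $r$ to $q$ by $d$. Inverting this $4\times4$ matrix gives

$$
F:=R_{pp}=\frac{E(E^2-d^2)}\Delta,\quad R_{rp}=-\frac{2KE^2}\Delta,\quad R_{mp}=\frac sEF,\quad R_{qp}=\frac dER_{rp}.\tag{7}
$$

The entry $R_{rr}$ is $F$ with $s$ and $d$ exchanged. The determinant is

$$
\Delta=E^2(x-s^2-d^2)+s^2d^2=[E^2-(\varepsilon_1+\varepsilon_2)^2][E^2-(\varepsilon_1-\varepsilon_2)^2],\tag{8}
$$

where $\varepsilon_1=\sqrt{K^2+\alpha^2}$ and $\varepsilon_2=\sqrt{K^2+\beta^2}$. In particular, the interval $(-2K,-\omega_0)$ is a gap of $H_0$.

Now $G=D^\dagger FD$ is a real matrix on $\ell^2(\mathbb N)$, and we take its eigenvectors real. For a function $f(\alpha,\beta)$ we write $\langle f\rangle_\psi=\langle D\psi,fD\psi\rangle$. This functional is positive and is symmetric under $\alpha\leftrightarrow\beta$.

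*Proof of (a).* Put $E=-\omega$ with $\omega_0<\omega<2K$, and $\xi=4K^2-\omega^2$. We use $|\varepsilon_1-\varepsilon_2|\le|d|$ and the convexity of $y\mapsto1/(y^2-\omega^2)$ for $y>\omega$. They give

$$
F\le\frac\omega{(\varepsilon_1+\varepsilon_2)^2-\omega^2}\le\frac{f(\alpha)+f(\beta)}2,\qquad f(\alpha)=\frac\omega{\xi+4\alpha^2},\tag{9}
$$

with equality at $\alpha=\beta$. The eigenfunctions of $T$ are $\sin kl$, so

$$
f_l:=\langle l|f(T)|l\rangle=g\,[1-(-\rho)^l],\qquad g=\frac\omega{\sqrt{\xi(\xi+16)}},\qquad\rho+\rho^{-1}=2+\frac\xi4,
$$

with $0<\rho<1$.

The difference between the two sides of (9) is smooth and symmetric, and it vanishes at $\alpha=\beta$. It is therefore at most a constant times $d^2$. Also $\langle d^2\rangle_\psi=2\sum_l(\psi_{l+1}-\psi_l)^2$. Thus

$$
\sum_lf_l\psi_l^2-{\rm const}\sum_l(\psi_{l+1}-\psi_l)^2\ \le\ \langle\psi,G\psi\rangle\ \le\ \sum_lf_l\psi_l^2 .\tag{10}
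$$

Since $f_l\to g$, the upper bound places the essential spectrum of $G$ at or below $g$. For $\psi_l=e^{-\kappa l}$, the lower bound gives

$$
\liminf_{\kappa\to0}\langle\psi,(G-g)\psi\rangle\ge\frac{g\rho}{1+\rho}>0 .
$$

So $\Lambda(\omega):=\sup{\rm spec}\,G$ is a discrete eigenvalue, and

$$
g<\Lambda\le f_1=\frac{2\omega}{\xi+\sqrt{\xi(\xi+16)}} .\tag{11}
$$

The function $\Lambda$ is continuous. It diverges as $\omega\to2K$, and its upper limit as $\omega\to\omega_0$ is at most $1/U_-$. Hence $\Lambda=1/U$ has a solution for every $0<U<U_-$.

Finally, $U_-$ increases with $K$ and $U_+$ decreases. At $K=1$,

$$
U_+=8/\sqrt5<3.6<1+\sqrt{3+2\sqrt5}=U_- .
$$

This proves (a).

*Proof of (b).* Take the state $RD\psi$ of Theorem 1, with $E>W$, $\|\psi\|=1$ and $\psi_1\ne0$. Suppose that $\langle r_1,RD\psi\rangle=0$.

Apply (3) to $X=D\psi+c\,r_1$ with real $c$, cutting between rungs 1 and 2. Using (6) on the first rung gives

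$$
\lambda+c^2\langle r_1,Rr_1\rangle\ \ge\ \lambda(1-\psi_1^2)+\frac{E\psi_1^2-4Kc\,\psi_1+Ec^2}x .
$$

This holds for all $c$, so the discriminant condition yields

$$
4K^2\le(x\lambda-E)\,(x\langle r_1,Rr_1\rangle-E),
$$

and both factors are nonnegative.

In the state $(l,l')=(1,1)$, the variables $\alpha$ and $\beta$ are independent. Each is distributed as $2\cos k$ with density $(2/\pi)\sin^2k$ on $[0,\pi]$. We denote this average by an overbar. It is invariant under $\beta\to-\beta$, so $\langle r_1,Rr_1\rangle=G_{11}$. Since $\lambda\le G_{11}$, we obtain

$$
2K\le xG_{11}-E .\tag{12}
$$

We now show that (12) is false. Note that $x>16$. The determinant $\Delta$ is even in $\beta$ and satisfies $\Delta\ge E^2(x-2\alpha^2-2\beta^2)>0$. Therefore

$$
G_{11}\le\frac1E\,\overline{\left(\frac{E^2-\alpha^2-\beta^2}{x-2\alpha^2-2\beta^2}\right)}=\frac1E\left[\frac12+\Big(E^2-\frac x2\Big)\overline{(x-2\alpha^2-2\beta^2)^{-1}}\right].
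$$

By the inequality of arithmetic and geometric means, $x$ times the last average is at most

$$
\Theta(x)=\Big[\,\overline{(1-4\alpha^2/x)^{-1/2}}\,\Big]^2 .
$$

This is a power series in $1/x$ with nonnegative coefficients and constant term 1. Also $\Theta(16)=16/\pi^2<13/8$. Hence $\Theta-1<10/x$, and

$$
xG_{11}-E\le(\Theta-1)\frac{4K^2+x/2}E<\frac54\,\frac{K^2+2}{\sqrt{K^2+4}}<2K .
$$

The last step uses $K^2(K^2+4)\ge\frac59(K^2+2)^2$ for $K\ge1$. This contradicts (12). The overlap is therefore nonzero, and (2) proves (b).

*Proof of (c).* It remains to treat $K\ge5$ and $U\le U_+$. We use the state from (a), with $G\psi=\Lambda\psi$, $\Lambda=1/U$ and $\|\psi\|=1$. Equation (11) gives $\xi+\sqrt{\xi(\xi+16)}\le2\omega U<32$, so

$$
\xi<13,\qquad\omega^2>87 .
$$

Put $Y=\xi+s^2+d^2=\xi+2\alpha^2+2\beta^2$. Then

$$
|\Delta|=\omega^2Y-s^2d^2=\omega^2(\xi+d^2)+s^2(\omega^2-d^2)\ge\omega^2d^2 .
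$$

Together with (7) and $s^2\le Y$, this gives

$$
0\le\frac\omega Y-F\le\frac{d^2}{\omega Y},\qquad0\le\frac\omega{2K}R_{rp}-F=\frac{\omega d^2}{|\Delta|}\le\frac1\omega .\tag{13}
$$

By the second pair of bounds, $\frac\omega{2K}\langle r_1,RD\psi\rangle$ differs from $\Lambda\psi_1$ by at most $1/\omega$. It suffices to prove

$$
\omega\Lambda|\psi_1|>1 .\tag{14}
$$

We compare $G$ with the solvable operator $G^0=D^\dagger(\omega/Y)D\ge G$, which does not connect odd and even rungs. By convexity it obeys the upper bound in (10), so $G^0\le g$ on the even rungs.

On the odd rungs $l=2j-1$, conjugation by $(-1)^j$ turns $T^2$ into the Neumann Laplacian $L$ of the half-line. There

$$
G^0_{jj'}=\omega\int_0^\infty e^{-\xi t}\,\big[(e^{-2tL})_{jj'}\big]^2dt>0 .
$$

Define $z\in(0,1)$ by $z+z^{-1}=2+\xi/2$. Direct substitution gives

$$
(\xi+2L_1+2L_2)\,z^{\max(j,j')}=2(z^{-1}-z)\,z^j\delta_{jj'} .
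$$

This is a lattice version of the solvable example in Ref. [15]. Hence $\zeta_j=z^{j-1}$ is an eigenvector of $G^0$, with eigenvalue

$$
\Lambda_0=\frac\omega{\sqrt{\xi(\xi+8)}}>g .
$$

Use the normalized $\zeta$ as a trial state for $G$. It lives on odd rungs only, so the $\alpha\beta$ term of $d^2$ does not contribute. Also $\langle\alpha^2+\beta^2\rangle\le4$ in this state. Equation (13) and Jensen's inequality then give

$$
\Lambda\ge\Lambda_0-\eta,\qquad\eta=\frac4{\omega(\xi+8)} .
$$

Write $\psi_{2j-1}=\zeta_ju_j$, so that $u_1=\psi_1$. Define $\|u\|_*^2=\sum_jz^{3(j-1)}u_j^2$. We show that $u$ is nearly constant in this norm and is not small.

First, the ground-state representation of $G^0$ gives

$$
\eta\ \ge\ \Lambda_0-\langle\psi,G^0\psi\rangle\ \ge\ \frac12\sum_{j,j'}G^0_{jj'}\zeta_j\zeta_{j'}(u_j-u_{j'})^2\ \ge\ \sum_jG^0_{1j}\zeta_j(u_j-u_1)^2 .
$$

We have $(\xi+2L)^{-1}_{1j}=z^j/[2(1-z)]$ and $\xi=2(1-z)^2/z$. The Cauchy–Schwarz inequality in $t$ therefore gives

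$$
G^0_{1j}\ge\omega\xi\big[(\xi+2L)^{-1}_{1j}\big]^2=\tfrac12\omega z^{2j-1}.
$$

Using $z^{-1}<2+\xi/2$, we conclude that

$$
\|u-u_1\|_*^2\le\frac{2\eta}{\omega z}\le\frac4{\omega^2}<0.22^2 .\tag{15}
$$

Second, the upper bound in (10) gives

$$
\sum_j\rho^{2j-1}\psi_{2j-1}^2\ \ge\ \frac{\Lambda_0-\eta-g}g\ \ge\ \frac4{\xi+10}-\frac4{\omega^2}.
$$

The left side is at most $z^{1/2}\|u\|_*^2$, because $\rho^2\le z$. Also $z^{-1}\ge1+\xi/2$, and $\sqrt{1+\xi/2}\ge(\xi+10)/10$ for $\xi\le13$. Thus

$$
\|u\|_*^2\ge\frac4{10}\Big(1-\frac{23}{87}\Big)>0.54^2 .\tag{16}
$$

Equations (15) and (16) imply $|\psi_1|\ge0.32\sqrt{1-z^3}\ge0.32\sqrt{\xi/(\xi+2)}$. Since $\Lambda>g$,

$$
\omega\Lambda|\psi_1|\ge\frac{0.32\,\omega^2}{\sqrt{(\xi+2)(\xi+16)}}>\frac{0.32\cdot87}{\sqrt{15\cdot29}}>1 .
$$

This is (14), and (c) follows from (2). ∎

### C. Edge density at strong rung hopping

We now compute how much of the pair is trapped. Put $C=\cos(\phi/2)$, $S=\sin(\phi/2)$, and

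$$
y_\pm=\sqrt{1+\frac{U^2}{16K^2}}\pm\frac U{4K},\qquad\theta(y)=\frac{C^2y^2(y^2+3)-S^2(y^2-1)^2}{C^2y^2(y^2+3)+S^2(y^4-1)} .
$$

**Theorem 3.** *Fix $\phi$ and $U/K>0$, and let $J/K\to0$. The lower and upper limits of the time average of $P(t)$ both converge to*

$$
P_\infty=2\sum_\pm\frac{Z_\pm^2}{1+y_\pm^2},\qquad Z_\pm=\max\{0,\,1-\theta(y_\pm)^2\},\tag{17}
$$

*where $Z_\pm=0$ if the denominator of $\theta$ vanishes.*

*Proof.* Keep $K$ and $U$ fixed. At $J=0$, the rung pair is a superposition of two levels $|1,\pm\rangle$ with energies $E_\pm=\pm2Ky_\pm$. Their leg wave functions are

$$
M=\frac{u+v\sigma_x}{\sqrt2},\qquad(u,v)=\frac{(-E,2K)}{\sqrt{E^2+4K^2}},\qquad E=E_\pm,
$$

and their weights in $|r_1\rangle$ are $v_\pm^2=1/(1+y_\pm^2)$. The other levels at $J=0$ are $U,0,\pm2K$, all different from $E_\pm$.

The leg hopping is a bounded perturbation. Degenerate perturbation theory [19] therefore provides a unitary $1+O(J)$ that decouples each level $E_\pm$. On that level $H$ equals its second-order expression up to $O(J^3)$ in norm. The second-order operator is a chain with hopping $\tau$. Its onsite shift is $2\mu$ in the bulk and $\mu$ on the first rung.

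To compute $\mu$ and $\tau$, let $\mathcal LX=-K(\sigma_xX+X\sigma_x)$ be the rung hopping of two separated particles. With the trace inner product,

$$
\mu=2J^2\langle\Omega M,(E-\mathcal L)^{-1}\Omega M\rangle,\qquad\tau=2J^2\langle M\Omega^\dagger,(E-\mathcal L)^{-1}\Omega M\rangle .
$$

Here $\Omega=C+iS\sigma_z$, and $\mathcal L$ annihilates $\sigma_y$ and $\sigma_z$. Hence

$$
\mu=2J^2\Big[C^2I+\frac{S^2}E\Big],\qquad\tau=2J^2\Big[C^2I+\frac{S^2(v^2-u^2)}E\Big],\qquad I=\frac{E(E^2+12K^2)}{E^4-16K^4}.
$$

Thus $\tau/\mu=\theta(y_\pm)$, and $\mu,\tau$ never vanish together.

The chain has an eigenvector exactly when $|\tau|<|\mu|$. It is proportional to $(-\tau/\mu)^l$, has an isolated eigenvalue, and has weight $Z_\pm$ on the first rung. The rest of the spectral measure of the first rung has no atoms.

The decoupling unitary is close to the identity. So, uniformly in time,

$$
P(t)=2\sum_\pm v_\pm^2\,|\langle1,\pm|e^{-iHt}|1,\pm\rangle|^2+O(J).
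$$

By Wiener's theorem, each squared amplitude averages to the sum of the squared atoms of the corresponding spectral measure. After subtracting $E_\pm$ and dividing by $J^2$, the decoupled operators converge in norm to the chain above. The weight of the isolated eigenvalue converges to $Z_\pm$. The remaining measure converges weakly to a measure without atoms, so its largest atom tends to zero. The sum of squared atoms therefore tends to $Z_\pm^2$. ∎

Equation (17) has three consequences.

1. At $\phi=0$ we have $\theta=1$ and $P_\infty=0$. At any other flux $|\theta(y_+)|<1$, so $P_\infty>0$ for every $U/K>0$.

2. For $0<\phi<\pi$, $P_\infty$ tends to zero both as $U/K\to0$ and as $U/K\to\infty$. This gives the re-entrant shape, although $P_\infty$ never vanishes. At $\phi=\pi$,
$$
P_\infty=\frac2{(1+U^2/16K^2)^2}.
$$
For $U/K=6$, the ratio at which Ref. [5] reported complete delocalization, this is about $0.19$.

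3. The lower level stops hopping, and $P_\infty>1$, on the curve
$$
\tan^2\frac\phi2=\frac{y^2(y^2+3)}{(1-y^2)^2},\qquad U=2K\Big(\frac1y-y\Big),\qquad0<y<1 .
$$
At weak flux this is $U\simeq4\sqrt3\,K/\phi$. It accounts for the drift of the best localization towards large $U$ seen in Ref. [5].

As $\phi\to\pi$ this curve reaches $U/K=0$, so the optimum at flux $\pi$ must be found on the scale $U\sim J$.

**Theorem 4.** *Let $\phi=\pi$, fix $U/J>0$, and let $K/J\to\infty$. There are two edge states with energies $\pm2K+U/2+O(J^2/K)$. The total weight of $|r_1\rangle$ on them is $1-\nu+O(J^3/K^3)$, where*

$$
\nu=\frac{J^2}{K^2}\Big(\frac12+\frac{3J^2}{U^2}+\frac{U^2}{16J^2}\Big).\tag{18}
$$

*Moreover $P(t)\ge2-8\nu-O(J^3/K^3)$ at all times. The loss $\nu$ is smallest at $U=48^{1/4}J\approx2.63J$.*

*Proof.* Take $E\mp2K\in[U/4,U]$, so that $|x|$ is of order $K$. Equation (7) gives, in norm,

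$$
\frac xEF=1+\frac{s^2+d^2}x+\frac{(s^2+d^2)^2}{x^2}-\frac{d^2}{E^2}+O(K^{-3}).
$$

On the doublon space the second term is diagonal. It equals $4/x$ on the first rung and $8/x$ elsewhere. The third term connects rungs 1 and 3 with amplitude $8/x^2$. The fourth connects rungs 1 and 2 with amplitude $2/E^2$.

So $G$ has a simple isolated eigenvalue $(E/x)[1+O(1/K)]$, continuous in $E$. Up to $O(K^{-2})$ in norm, its eigenvector is

$$
\psi=\big(1,\ -x/2E^2,\ -2/x,\ 0,\dots\big).
$$

By continuity the eigenvalue equals $1/U$ at some $E=\pm2K+U/2+O(1/K)$.

Normalize the wave function by $p(1,1)=1$. Up to $O(K^{-2})$ in norm, Eq. (7) gives

$$
p(2,2)=\mp\frac U{4K},\qquad p(3,3)=\mp\frac1{KU},\qquad p(1,3)=p(3,1)=\pm\frac1{KU},
$$

$$
r=-\frac{2K}Ep,\qquad m=\pm\frac{s\,\delta_{11}}{2K},\qquad q=-\frac{d\,\delta_{11}}{2K}.
$$

Here $\delta_{11}$ is the unit vector at $(1,1)$, and $\|s\delta_{11}\|^2=\|d\delta_{11}\|^2=2$.

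For each normalized state, call the part outside $(1,1)$ its tail. Summing the squares above shows that each tail has squared norm $\nu+O(K^{-3})$. The two tails are orthogonal up to $O(K^{-3})$, because the $p$ and $r$ contributions cancel, and so do the $m$ and $q$ contributions.

Let $N$ be the $2\times2$ matrix of the $p(1,1)$ and $r(1,1)$ components of the two states. Their orthonormality gives $N^\dagger N=1-\nu+O(K^{-3})$. The same then holds for $NN^\dagger$, whose $rr$ entry is the stated weight.

At any time, the bound part and the remainder of the state each have squared norm at most $\nu+O(K^{-3})$ outside $(1,1)$. Both bosons are thus on the first rung with probability at least $1-4\nu-O(K^{-3})$. Minimizing (18) gives $U^4=48J^4$. ∎

This optimum is consistent with the value $U\sim3J$ found numerically in Ref. [5].

## IV. CONCLUSION

On the semi-infinite ladder at flux $\pi$, the edge localization found in Ref. [5] is not confined to a window of interactions. Edge states exist for every $U>0$ once $K\ge J$, and for $K\ge5J$ the rung pair is trapped for every $U>0$. The re-entrant behavior is a smooth change of the trapped weight, described at strong rung hopping by Eqs. (17) and (18). For arbitrary rung hopping and $U>2K+4J$, nonzero flux is necessary and sufficient for an isolated edge state.

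Some questions remain open. For $J\le K<5J$ and $U\le U_+$, we have proved that the edge state exists but not that it overlaps the first rung pair. Away from flux $\pi$, trapping of the rung pair is established only at strong rung hopping. Theorem 1(a) does not exclude eigenvalues embedded in the continuum. We have not treated the bulk localization in a quasiperiodic potential that is also reported in Ref. [5].

## References

[1] K. Winkler et al., Nature **441**, 853 (2006).

[2] M. E. Tai et al., Nature **546**, 519 (2017).

[3] Y. Ye et al., Phys. Rev. Lett. **123**, 050502 (2019).

[4] S.-S. Li, Z.-Y. Ge, and H. Fan, Phys. Rev. A **102**, 062409 (2020).

[5] M. K. Giri, B. Paul, and T. Mishra, arXiv:2311.14117.

[6] M. K. Giri, B. Paul, and T. Mishra, arXiv:2304.09796.

[7] M. Di Liberto, A. Recati, I. Carusotto, and C. Menotti, arXiv:1608.07341.

[8] J. Zurita, C. Creffield, and G. Platero, arXiv:1909.00987.

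[9] G. Pelegrí, S. Flannigan, and A. J. Daley, Phys. Rev. B **109**, 235412 (2024).

[10] S. Longhi and G. Della Valle, arXiv:1306.0658.

[11] Y. Zheng and S.-J. Yang, *Two-body bound and edge bound states in a ladder lattice with synthetic flux*, J. Phys. B (2023). Cited from memory; its results have not been compared with ours in detail.

[12] R. A. Pinto, M. Haque, and S. Flach, Phys. Rev. A **79**, 052118 (2009).

[13] D. Peng, B. Huang, Y. Ke, and C. Lee, arXiv:2612.00781.

[14] S. Egger, J. Kerner, and K. Pankrashkin, J. Spectr. Theory **10**, 1413 (2020).

[15] B. Roos and R. Seiringer, arXiv:2105.04874.

[16] C. Hainzl, B. Roos, and R. Seiringer, arXiv:2201.08090.

[17] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[18] C. N. Yang, Phys. Rev. Lett. **63**, 2144 (1989).

[19] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966); S. Bravyi, D. P. DiVincenzo, and D. Loss, Ann. Phys. **326**, 2793 (2011).
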